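\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[totalwidth=450pt, totalheight=650pt]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Hn}[2]{\|#1\|_{(#2)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{Multi-parameter singular Radon transforms:\\ a short proof of the $L^p$ theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

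\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Stein and Street that the operators
\[
f\mapsto \psi(x)\int f(\gamma_t(x))K(t)\,dt,
\]
with $K$ a multi-parameter singular kernel, are bounded on $L^p$ for $1<p<\infty$, together with the corresponding maximal theorem. Both are obtained in their original generality. The proof uses no scaling maps, no volume estimates for Carnot-Carath\'eodory balls, and no Calder\'on-Zygmund theory, and it does not assume the $L^2$ theory. Almost orthogonality comes from one integration by parts. The square function comes from a Markov semigroup generated by the averages along $\gamma$.
\end{abstract}

\section{Introduction}
Our aim is to reprove, by a shorter route, the $L^p$ estimates of Stein and Street \cite{SS} for
\[
Tf(x)=\psi(x)\int f(\gamma_t(x))K(t)\,dt
\]
and for the maximal operator attached to it. Here $\gamma_t$ is a smooth family of local diffeomorphisms of $\R^n$ with $\gamma_0$ the identity, and $\psi$ is a cutoff. The distribution $K$ is supported near $0\in\R^N$ and belongs to a class containing the product and flag kernels. The one-parameter theory, under a curvature condition, is due to Christ, Nagel, Stein, and Wainger \cite{CNSW}.

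The proof in \cite{SS} rests on four tools:
\begin{enumerate}[(1)]
\item Street's quantitative Frobenius theorem \cite{StCC}, which gives uniform coordinates and volume estimates on the leaves of a singular foliation;
\item the general $L^2$ theorem of \cite[Theorem 14.5]{StL2}, which in turn needs (1) and uniform versions of the curvature theory of \cite{CNSW};
\item Calder\'on-Zygmund theory on each leaf, followed by an integration over the leaves;
\item a reproducing formula, obtained by inverting an operator on $L^p$.
\end{enumerate}
The later treatment \cite{StSob} builds on the same foundations, and we know of no earlier proof that avoids them. None of the four is used below. Apart from textbook facts, we quote only the one-dimensional sublevel set estimate and Stein's 1970 inequalities for symmetric Markov semigroups. Both are stated in Section \ref{SecNotation}.

\subsection{Informal description of the proof}
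There are two new steps. The first is a direct proof that, for an average $S$ along $\gamma$, a power of $SS^*$ maps bounded functions to functions which are H\"older continuous in the Carnot-Carath\'eodory metric. A high power of $SS^*$ averages over all short words in the $\gamma_t$ and their inverses. For each vector field $Z_i$ defining the metric, we write down a word having $Z_i$ as a Taylor coefficient. Different words use different variables, and this makes a specified Taylor coefficient of the relevant determinant equal to $1$. We may then exchange derivatives in $x$ for derivatives in the variables of integration. We never select a basis from the $Z_i$, so their degeneracies cause no trouble.

The second step is the square function estimate. If $P_m$ is a symmetrized average at scale $2^{-m}$, then $\sL=\sum_m 2^{\epsilon m}(P_m1-P_m)$ generates a symmetric Markov semigroup $e^{-t\sL}$. The first step and the spectral theorem show that $P_m$ is close to this semigroup at time $2^{-\epsilon m}$, up to a cutoff. Stein's inequalities therefore pass to the $P_m$.

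\begin{rmk}
Much of the surrounding argument is borrowed. Iterating an average to gain smoothness, and discarding the set where a Jacobian is small, come from \cite{Ch,CNSW}. The vector field $W$, the use of pure powers at the scale $j\wedge k$, and the reduction to a pointwise bound are as in \cite{StL2}; see also \cite{SSa}. Corollary \ref{CorL2} plays the role of \cite[Theorem 14.5]{StL2}. The products $D_k$, the alternating sums $B_k$, and the scales $k_E$ are adapted from \cite{SS}. Lemma \ref{LemBoot} is the bootstrap of Nagel, Stein, and Wainger \cite{NSW}, arranged in the manner of Duoandikoetxea and Rubio de Francia \cite{DR}. The linear ODE in Lemma \ref{LemFlow} and the conjugations in Section \ref{SecSmooth} are familiar from the theory of orbits of vector fields \cite{He,Su}. The exchange of derivatives is the basic device of the Malliavin calculus \cite{Bi}. Semigroup square functions were used for product singular integrals by Nagel and Stein \cite{NS}, with the heat semigroup of a sub-Laplacian.
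\end{rmk}

\section{Kernels}\label{SecKernels}
Let $\N=\{0,1,\dots\}$ and $\N_\infty=\N\cup\{\infty\}$. Fix integers $1\le\mu_0\le\nu$ and nonzero vectors $e_1,\dots,e_N\in[0,\infty)^\nu$. For $\delta\in[0,\infty)^\nu$ and $t\in\R^N$ put
\[
\delta t=(\delta^{e_1}t_1,\dots,\delta^{e_N}t_N),\qquad \delta^{e_i}=\prod_\mu\delta_\mu^{e_i^\mu},
\]
with $0^0=1$. Write $t_{(\mu)}$ for the group of coordinates $t_i$ with $e_i^\mu\neq0$, and $2^{-j}=(2^{-j_1},\dots,2^{-j_\nu})$, with $2^{-\infty}=0$. The permitted dilations and their dyadic scales are
\[
\sA=\{\delta\in[0,1]^\nu:\delta_{\mu_0}\le\dots\le\delta_\nu\},\qquad
\Lambda=\{j\in\N_\infty^\nu:j_{\mu_0}\ge\dots\ge j_\nu\}.
\]

\begin{defn}\label{DefK}
For $a>0$, the class $\sK(a)$ consists of the distributions
\[
K(t)=\sum_{j\in\Lambda\cap\N^\nu}2^{j\cdot(e_1+\dots+e_N)}\varsigma_j(2^jt),
\]
where the $\varsigma_j$ form a bounded subset of $C_0^\infty(\{|t|<a\})$, and $\int\varsigma_j\,dt_{(\mu)}=0$ whenever $j_\mu>0$ and $\mu$ belongs to
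\[
F(j)=\{\mu:\mu\le\mu_0\}\cup\{\mu>\mu_0:j_\mu\ne j_{\mu-1}\}.
\]
\end{defn}

This is the class $\sK(N,e,a,\mu_0,\nu)$ of \cite{SS}.

\section{Surfaces and Carnot-Carath\'eodory geometry}\label{SecSurfaces}
Let $K_0\Subset\Omega'\Subset\Omega''\Subset\Omega\subseteq\R^n$, with $K_0$ compact and the other sets open. Let $\gamma_t(x)\in\Omega$ be smooth for small $t\in\R^N$ and $x\in\Omega''$, with $\gamma_0(x)=x$. For small $t$, define a vector field on $\Omega'$, and its Taylor coefficients, by
\[
W(t,x)=\frac{d}{ds}\Big|_{s=1}\gamma_{st}\circ\gamma_t^{-1}(x)\sim\sum_{|\alpha|>0}t^\alpha W_\alpha(x).
\]
Here $st$ is the ordinary scalar multiple. Call $\alpha$ \emph{pure} if $\deg\alpha=\sum_i\alpha_ie_i$ has exactly one nonzero component. We assume that there is a finite list $(X_1,d_1),\dots,(X_q,d_q)$ with the following two properties.

\medskip\noindent\textbf{(H1)} For each $i$ there are $b\ge1$ and pure multi-indices $\alpha^1,\dots,\alpha^b$ such that
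\[
X_i=\ad(W_{\alpha^1})\cdots\ad(W_{\alpha^{b-1}})W_{\alpha^b},\qquad d_i=\deg\alpha^1+\dots+\deg\alpha^b.
\]

Given $\ell\in\Lambda$, put $Z_i=(2^{-\ell})^{d_i}X_i$. Let $\rho_\ell(x,y)\in[0,\infty]$ be the infimum of those $r$ for which $x$ and $y$ are joined by a path $\eta:[0,1]\to\Omega'$ with $\eta'=\sum a_iZ_i(\eta)$ and $\|(\sum a_i^2)^{1/2}\|_\infty<r$. Given also $x_0\in K_0$, put $B(r)=\{y:\rho_\ell(x_0,y)<r\}$.

\medskip\noindent\textbf{(H2)} There is $r_0>0$ such that, for all $\ell\in\Lambda$ and $x_0\in K_0$,
\[
[Z_i,Z_h]=\sum_kc_{ih}^k(x)Z_k,\qquad W(2^{-\ell}t,x)=\sum_kc_k(t,x)Z_k\qquad(x\in B(r_0),\ |t|<r_0).
\]
Each iterated derivative of the coefficients by the $Z_i$ and the $\partial_{t_i}$, including that of order zero, is continuous and is bounded independently of $\ell$ and $x_0$.

\begin{rmk}
These are the assumptions of \cite[Section 4]{SS}, restricted to $\delta=2^{-\ell}$. The ball $B_{(X,d)}(x_0,\xi\delta)$ used there contains $B(r)$ for $r=\min_i\xi^{|d_i|_1}$. As in \cite{SS}, derivatives are understood along the leaf. That is, by the classical Frobenius theorem $B(r_0)$ is an injectively immersed manifold whose tangent spaces are spanned by the $Z_i$, and the coefficients are smooth real functions on it. We need this qualitative fact only in order to do calculus on $B(r_0)$. The coefficients may depend on $\ell$ and $x_0$ in an arbitrary way. We shrink $r_0$ so that all the balls lie in one compact subset of $\Omega'$.
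\end{rmk}

\section{Statement of results}
Assume (H1) and (H2). A \emph{cutoff} is a function in $C_0^\infty(\R^n)$ supported in the interior of $K_0$. The following are Theorems 5.2 and 5.4 of \cite{SS}.

\begin{thm}\label{ThmT}
There is $a>0$ with the following property. If $K\in\sK(a)$, if $\psi_1,\psi_2$ are cutoffs, and if $\kappa$ is smooth on $\{|t|<a\}\times\Omega''$, then
\[
Tf(x)=\psi_1(x)\int(\psi_2f)(\gamma_t(x))\,\kappa(t,x)K(t)\,dt
\]
has a bounded extension to $L^p(\R^n)$ for all $1<p<\infty$.
\end{thm}

\begin{thm}\label{ThmM}
For the same $a$, and all cutoffs $\psi_1\ge0$ and $\psi_2$, the operator
\[
\sM f(x)=\sup_{\delta\in\sA}\psi_1(x)\int_{|t|<a}|(\psi_2f)(\gamma_{\delta t}(x))|\,dt
\]
is bounded on $L^p(\R^n)$ for all $1<p\le\infty$.
\end{thm}

To recover the operator of the introduction (\cite[Theorem 5.1]{SS}), take $\psi_1=\psi$, $\kappa=1$, and $\psi_2=1$ near the support of $\psi$, and decrease $a$.

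\section{Basic notation and two classical results}\label{SecNotation}
An operator norm without a subscript is the norm on $L^2(\R^n)$. An operator is \emph{positive} if it preserves nonnegative functions. Functions are identified with multiplication operators. For integer vectors, $|k|$ is the maximum norm, while $\le$ and the minimum $\wedge$ are taken coordinatewise. Note that $\Lambda$ is closed under $\wedge$.

For $m\in\N$ and $1\le\mu\le\nu$, let $m[\mu]$ be the largest element of $\Lambda$ whose $\mu$th coordinate is $m$. Its coordinate of index $\mu'$ equals $m$ if $\mu'=\mu$ or $\mu_0\le\mu\le\mu'$, and equals $\infty$ otherwise. With $\mathbf 1=(1,\dots,1)$, we have
\begin{equation}\label{EqGap}
m[\mu]\ge\ell+(m-\ell_\mu)\mathbf 1\qquad\text{if }\ell\in\Lambda\text{ and }\ell_\mu\le m.
\end{equation}
For $E\subseteq F\subseteq\{1,\dots,\nu\}$ and $k\in\N^F$, put
\[
k_E=\bigwedge_{\mu\in E}k_\mu[\mu]\in\Lambda,\qquad k_\emptyset=(\infty,\dots,\infty).
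\]
When $\mu_0=\nu$, this is just $k$ on $E$ and $\infty$ off $E$.

We use interpolation, Schur's test, Khintchine's inequality, and the Cotlar-Stein lemma freely. We also use the next two results.

\begin{lemma}[see {\cite[Section 2]{CCW}}]\label{LemSub}
If $g$ is smooth and real on an interval $I$, and $|g^{(b)}|\ge1$ on $I$ for some $b\ge1$, then $|\{s\in I:|g(s)|\le\lambda\}|\le C_b\lambda^{1/b}$ for all $\lambda>0$.
\end{lemma}

\begin{thm}[Stein {\cite[Chapters III and IV]{Stein}}]\label{ThmStein}
Let $e^{-t\sL}$ be a strongly continuous semigroup of self-adjoint operators on $L^2(\R^n)$. Suppose they are positive, are contractions on $L^p$ for $1\le p\le\infty$, and fix the function $1$. Then, for $1<p<\infty$,
\[
\Big\|\sup_{t>0}|e^{-t\sL}f|\Big\|_p+\Big\|\Big(\int_0^\infty|t\partial_te^{-t\sL}f|^2\,\frac{dt}t\Big)^{1/2}\Big\|_p\le C_p\|f\|_p,
\]
where $C_p$ depends only on $p$.
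\end{thm}

\section{Carnot-Carath\'eodory geometry revisited}\label{SecTame}
In this section we show that the maps $\gamma_{2^{-\ell}u}^{\pm1}$ are uniformly smooth when measured against the $Z_i$. Fix $\ell\in\Lambda$ and $x_0\in K_0$. All constants and radii are independent of these two choices.

A function $c(u,x)$, with $u$ in a Euclidean space, is \emph{tame} if it is smooth on some $\{|u|<r\}\times B(r)$ and each of its iterated derivatives by the $\partial_{u_i}$ and $Z_i$ is bounded there. A smooth family of maps $\Theta_u:B(r)\to B(r_0)$, $|u|<r$, is \emph{tame} if $\Theta_0$ is the identity and
\begin{equation}\label{EqTame}
d\Theta_u(Z_i)=\sum_km_{ik}\,Z_k\circ\Theta_u,\qquad
\partial_{u_i}\Theta_u=\sum_k\widetilde m_{ik}\,Z_k\circ\Theta_u,
\end{equation}
for tame matrices $m(u,x)$ and $\widetilde m(u,x)$ with $m(0,x)=I$.

The definition has three consequences, each valid after shrinking $r$. First, applying \eqref{EqTame} along a path gives
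\begin{equation}\label{EqLip}
\rho_\ell(\Theta_u(x_0),\Theta_{u'}(y))\lesssim|u-u'|+\rho_\ell(x_0,y).
\end{equation}
Second, by the chain rule, $c(u,\Theta_u(x))$ is tame when $c$ is. Hence compositions of tame families are tame. So is $\Theta_{\pi(z)}$, if $\pi$ is a polynomial map with bounded degree and coefficients and $\pi(0)=0$. Third, $m=I+O(|u|)$ has a tame inverse. With the tame matrix $c=\widetilde mm^{-1}$ we get
\begin{equation}\label{EqTransport}
\partial_{u_i}(f\circ\Theta_u)=\sum_kc_{ik}\,Z_k(f\circ\Theta_u)\qquad\text{for all }f\in C^1.
\end{equation}

\begin{lemma}\label{LemFlow}
If $j\in\N_\infty^\nu$ and $j\ge\ell$, the families $\gamma_{2^{-j}u}$ and $\gamma_{2^{-j}u}^{-1}$ are tame, uniformly in $j$.
\end{lemma}

\begin{proof}
We have $2^{-j}u=2^{-\ell}(2^{-(j-\ell)}u)$, with the convention $\infty-\infty=0$. So we may take $j=\ell$. By the definition of $W$, the maps $\Theta^s_u=\gamma_{s2^{-\ell}u}$, $0\le s\le1$, form the flow of the time-dependent field $V_s=s^{-1}W(s2^{-\ell}u)$. Since $W(0)=0$, (H2) gives
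\[
V_s=\sum_kb_kZ_k,\qquad b_k=\frac{c_k(su,x)-c_k(0,x)}s,\qquad [V_s,Z_h]=\sum_kC_{hk}Z_k,
\]
where $C_{hk}=\sum_ib_ic_{ih}^k-Z_hb_k$. Both $b$ and $C$ are tame, uniformly in $s$, and vanish at $u=0$. In particular the flow lines have $\rho_\ell$-length $O(|u|)$. For small $u$, those starting in $B(r_0/2)$ stay in $B(r_0)$.

Let $DV_s$ be the Jacobian matrix of $V_s$ in $\R^n$. Along a flow line,
\[
\Big(\frac d{ds}-DV_s\Big)d\Theta^s_u(Z_i)=0,\qquad
\Big(\frac d{ds}-DV_s\Big)\partial_{u_i}\Theta^s_u=\partial_{u_i}V_s,\qquad
\Big(\frac d{ds}-DV_s\Big)(Z_h\circ\Theta_u^s)=[V_s,Z_h].
\]
By uniqueness for linear ODEs, \eqref{EqTame} holds for $\Theta_u^s$ if we define $m$ and $\widetilde m$ by
\[
\partial_sm=-m\,(C\circ\Theta_u^s),\qquad
\partial_s\widetilde m=-\widetilde m\,(C\circ\Theta_u^s)+(\partial_{u_i}b_k)_{i,k}\circ\Theta^s_u,
\]
with $m=I$ and $\widetilde m=0$ at $s=0$. Then $m=I$ when $u=0$, and Gronwall's inequality bounds $m$ and $\widetilde m$.

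Suppose their derivatives by the $\partial_{u_i}$ and $Z_i$ are bounded up to some order. By \eqref{EqTame} and the chain rule, the coefficients of these two ODEs have bounded derivatives up to the next order. Differentiating the ODEs and applying Gronwall's inequality gives the same for $m$ and $\widetilde m$. By induction, $\Theta_u^1$ is tame. Its inverse is the time-one map of $-V_{1-s}$, to which the same argument applies.
\end{proof}

\section{Auxiliary operators}\label{SecAux}
This section introduces the operators used in the proof and records their cancellation. The number $a\le1$ will be small in terms of (H1) and the constants of Section \ref{SecTame} only. From now on, implicit constants may also depend on $a$, on $p$, on the cutoffs, and on the $C^1$ bounds below. They never depend on scales or on $x_0$.

\begin{defn}\label{DefElem}
An \emph{elementary operator of scale} $j\in\N_\infty^\nu$ is one of the form
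\[
A_j=\int U_{2^{-j}t}\,\varsigma(t)\,dt,\qquad U_tf(x)=w(t,x)f(\gamma_t^{\pm1}(x)).
\]
Here $\varsigma$ and $w$ are bounded in $C^1$, $\varsigma$ has compact support in $\{|t|<2a\}$, and $w(t,x)=0$ unless $x$ and $\gamma_t^{\pm1}(x)$ both lie in $K_0$. An \emph{average of scale} $\ell\in\Lambda$ is a product of at most $2\nu+2$ elementary operators, the minimum of whose scales is $\ell$.
\end{defn}

A change of variables shows that $U_t^*$ has the same form as $U_t$, with the opposite sign. So both classes are closed under adjoints, and their members are uniformly bounded on $L^p$ for $1\le p\le\infty$.

Let $\theta\in(0,1)$. Its value, which depends only on (H1), is specified in Section \ref{SecSmooth}. For bounded $f\in C^1(\R^n)$ and $\ell\in\Lambda$, put
\[
\Hn f\ell=\|f\|_\infty+\sup_{x\in K_0,\ y\ne x}\frac{|f(x)-f(y)|}{\rho_\ell(x,y)^\theta}.
\]
Let $\epsilon_0$ be $\theta$ times the least of the positive numbers $e_i^\mu$.

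\begin{lemma}\label{LemElem}
Let $\ell\in\Lambda$ and $j,j'\ge\ell$. Let $A_j$ and $A_{j'}$ be formed from the same $U$ and $\varsigma$.
\begin{enumerate}[(a)]
\item We have $\Hn{A_jf}\ell\lesssim\Hn f\ell$.
\item If $j_\mu\wedge j'_\mu\ge\ell_\mu+m$ for every $\mu$ with $j_\mu\ne j'_\mu$, then $\|(A_j-A_{j'})f\|_\infty\lesssim2^{-\epsilon_0m}\Hn f\ell$. The same holds for $(A_j-A_{j'})^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x\in K_0$, let $\rho_\ell(x,y)$ be small, and put $t=2^{-\ell}u$, $t'=2^{-\ell}u'$ with $|u|,|u'|<2a$. Write
\[
U_tf(x)-U_{t'}f(y)=w(t,x)\big[f(\gamma_t^{\pm1}x)-f(\gamma_{t'}^{\pm1}y)\big]+\big[w(t,x)-w(t',y)\big]f(\gamma_{t'}^{\pm1}y).
\]
The first term vanishes unless $\gamma_t^{\pm1}x\in K_0$. By Lemma \ref{LemFlow}, \eqref{EqLip}, and $|x-y|\lesssim\rho_\ell(x,y)$, the difference is at most $C(|u-u'|+\rho_\ell(x,y))^\theta\Hn f\ell$. Taking $u=u'$ proves (a), since distant pairs are covered by the $L^\infty$ bound. For (b), take $x=y$ and note that $|2^{-(j-\ell)}t-2^{-(j'-\ell)}t|^\theta\lesssim2^{-\epsilon_0m}$ on the support of $\varsigma$.
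\end{proof}

\begin{defn}\label{DefCancel}
Let $\emptyset\neq F\subseteq\{1,\dots,\nu\}$. A family $(S_k)_{k\in\N^F}$ is \emph{cancelling} if:
\begin{enumerate}[(i)]
\item $S_k$ is a sum of boundedly many averages of scale $k_F$, each with at most $\nu+1$ factors;
\item for all $\mu\in F$ and all $\ell\in\Lambda$ with $\ell\le k_F$,
\[
\|S_kf\|_\infty+\|S_k^*f\|_\infty\lesssim2^{-\epsilon_0(k_\mu-\ell_\mu)}\Hn f\ell.
\]
\end{enumerate}
\end{defn}

The adjoints of a cancelling family form a cancelling family. We need three examples. Fix a smooth $\phi\ge0$ with compact support in $\{|t|<2a\}$, with $\int\phi=1$ and $\phi>0$ on $\{|t|\le a\}$. For a cutoff $\psi\ge0$, put
\[
A^\psi_jf(x)=\psi(x)\int(\psi f)(\gamma_{2^{-j}t}(x))\phi(t)\,dt,\qquad M_j=\tfrac12\big(A_j^\psi+(A_j^\psi)^*\big).
\]
The $M_j$ are positive and self-adjoint, and $M_{k_\emptyset}=\psi^2$. Put
\[
P^\mu_m=M_{m[\mu]},\qquad\Delta_0^\mu=P_1^\mu,\qquad\Delta^\mu_m=P^\mu_{m+1}-P^\mu_m\quad(m\ge1).
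\]
For $k\in\N^F$, with products taken in increasing order of $\mu$, define
\[
D_k=\prod_{\mu\in F}\Delta^\mu_{k_\mu},\qquad
B_k=\sum_{E\subseteq F}(-1)^{|F\setminus E|}\Big(\prod_{\mu\in F}M_{k_{\{\mu\}\setminus E}}\Big)M_{k_E}.
\]
As $m\to\infty$, $P^\mu_m\to\psi^2$ strongly on $L^2$. Summing over increasing cubes, we obtain
\begin{equation}\label{EqSumD}
\sum_kD_k=\psi^{2|F|}\quad\text{strongly on }L^2.
\end{equation}

For the third example, let $T$ be as in Theorem \ref{ThmT}. The supports of the $\varsigma_j$ lie in a common compact subset of $\{|t|<a\}$. Cutting off $\kappa$ in $t$, we may therefore assume that $w(t,x)=\psi_1(x)\psi_2(\gamma_t(x))\kappa(t,x)$ is bounded in $C^1$. The $j$th term of $K$ contributes the elementary operator $T_j=\int U_{2^{-j}t}\,\varsigma_j(t)\,dt$. If $F(j)=F$ and $k=(j_\mu)_{\mu\in F}$, then $k_F=j$. Set $T^F_k=T_j$ for such $k$, and $T_k^F=0$ for all other $k\in\N^F$. Then
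\begin{equation}\label{EqSplitT}
T=\sum_F\sum_{k\in\N^F}T^F_k.
\end{equation}

\begin{lemma}\label{LemExamples}
The families $(D_k)$, $(B_k)$, and $(T_k^F)$ are cancelling.
\end{lemma}

\begin{proof}
The substitution $t\mapsto2^{-\mathbf 1}t$ writes $P^\mu_{m+1}$ as a sum of two elementary operators of scale $m[\mu]$. This gives (i) for $D_k$. For $B_k$ it follows from $k_{F\setminus E}\wedge k_E=k_F$, and for $T^F_k$ it is clear.

For (ii), fix $\mu$ and $\ell$, and put $m=k_\mu-\ell_\mu$. We may assume $m>0$, so that $k_\mu>0$. Call a difference \emph{small} if it satisfies the conclusion of Lemma \ref{LemElem}(b). By Lemma \ref{LemElem}(a), a product of one small difference with boundedly many elementary operators of scales $\ge\ell$ satisfies (ii).

By \eqref{EqGap}, $\Delta^\mu_{k_\mu}$ is small, which settles $D_k$. Since $k_{E\cup\{\mu\}}=k_E\wedge k_\mu[\mu]$, \eqref{EqGap} also shows that $M_{k_{E\cup\{\mu\}}}-M_{k_E}$ is small for every $E\subseteq F$, including $E=\emptyset$. In $B_k$, pair each $E\not\ni\mu$ with $E\cup\{\mu\}$. The two terms have opposite signs and differ in just two factors, each time by such a difference. This settles $B_k$.

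Finally, let $T_k^F=T_j=A_j$, and let $j'$ be $j$ with $j_\mu$ replaced by $\infty$. Then $2^{-j'}t$ does not depend on $t_{(\mu)}$, so $A_{j'}=0$ by Definition \ref{DefK}. Thus $T_j=A_j-A_{j'}$ is small.
\end{proof}

Taking $\ell=0$ in (ii) shows that \eqref{EqSplitT}, applied to $f\in C_0^\infty$, converges absolutely and uniformly.

\section{The $L^2$ results}\label{SecL2}
The goal of this section is the following almost orthogonality estimate. Below, $\epsilon$ denotes a positive number which may decrease from one statement to the next.

\begin{thm}\label{ThmAO}
If $a$ is small enough, then any two cancelling families indexed by $\N^F$ satisfy
\[
\|S_jS'_k\|\lesssim2^{-\epsilon|j-k|}.
\]
\end{thm}

We deduce it from a smoothing property at a single scale.

\begin{prop}\label{PropSmooth}
There are $\theta\in(0,1)$ and a power of two $L$, depending only on (H1), such that the following holds for small $a$. If $S$ is an average of scale $\ell$, then
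\[
\Hn{(SS^*)^Lf}\ell\lesssim\|f\|_\infty\qquad(f\in C_0^1).
\]
\end{prop}

\subsection{Reduction to the smoothing estimate}

\begin{cor}\label{CorL2}
Let $S$ be an average of scale $\ell$. Suppose $R$ has norm $O(1)$ on $L^1$ and on $L^\infty$, and $\|Rf\|_\infty\lesssim\zeta\Hn f\ell$ for $f\in C^1_0$. Then $\|RS\|\lesssim\zeta^{1/(4L)}$.
\end{cor}

\begin{proof}
The operator $R(SS^*)^L$ has norm $O(1)$ on $L^1$. By Proposition \ref{PropSmooth} it has norm $O(\zeta)$ in the supremum norm, first on $C_0^1$ and then, by approximation, on $L^1\cap L^\infty$. Hence $\|R(SS^*)^L\|\lesssim\zeta^{1/2}$. Now use $\|RS\|^2=\|RSS^*R^*\|\lesssim\|RSS^*\|$ and, in the same way, $\|R(SS^*)^i\|^2\lesssim\|R(SS^*)^{2i}\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmAO} given Proposition \ref{PropSmooth}]
Put $R=S_jS'_k$ and $\ell=j_F\wedge k_F$. Choose $\mu\in F$ with $|j_\mu-k_\mu|=|j-k|$. Since $\ell_\mu\le j_\mu\wedge k_\mu$, Definition \ref{DefCancel}(ii) for one of the two factors, together with Lemma \ref{LemElem}(a), gives
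\[
\|Rf\|_\infty\lesssim2^{-\epsilon_0|j-k|}\Hn f\ell.
\]
Also, $R^*$ is a sum of boundedly many averages of scale $\ell$. Applying Corollary \ref{CorL2} to each of them bounds $\|R\|^2=\|RR^*\|$ as required.
\end{proof}

\subsection{Proof of the smoothing estimate}\label{SecSmooth}
Fix $x_0\in K_0$. For each scale $j$ of a factor of $S$, consider the operator $g_tf=f\circ\gamma_{2^{-j}t}$ and its inverse. Call these operators \emph{letters}. Multiplying out,
\begin{equation}\label{EqPower}
(SS^*)^Lf(x)=\int f(\Gamma_\tau(x))\,w(\tau,x)\,d\tau,
\end{equation}
where $w$ is bounded in $C^1$ and supported in $|\tau|\le Ca$. The operator $f\mapsto f\circ\Gamma_\tau$ is a product of letters, each with its own variable. Each of the $L$ blocks $SS^*$ contains every letter, and a letter is the identity when its variable is $0$. So every word of length at most $L$ is obtained from this product by setting the unused variables equal to $0$.

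\medskip\noindent\emph{Step 1: a word for each $Z_i$.}
Let $\alpha$ be pure, with $\deg\alpha$ nonzero in the component $\mu$. Since $\ell$ is the minimum of the scales of the factors, one of those scales has $j_\mu=\ell_\mu$. With the corresponding letter, put $G(s,t)=g_t^{-1}g_{(1+s)t}$. Viewing vector fields as differential operators, we have
\[
G(0,t)=I,\qquad\partial_sG(0,t)=W(2^{-j}t).
\]
The Taylor coefficient of $t^\alpha$ in this field is $(2^{-j})^{\deg\alpha}W_\alpha=(2^{-\ell})^{\deg\alpha}W_\alpha$.

Now fix $i$ and take $\alpha^1,\dots,\alpha^b$ from (H1). Let $G_h=G_h(s_h,t^h)$ be the operator just constructed for $\alpha^h$, and put
\[
H_i=(G_1\cdots G_{b-1})\,G_b\,(G_1\cdots G_{b-1})^{-1}.
\]
Write $\sigma_i=s_b$, and let $v_i$ denote all the other variables of $H_i$. At $\sigma_i=0$ we have $H_i=I$, and $\partial_{\sigma_i}H_i$ is a vector field $Y_i(v_i)$. It is the conjugate of $\partial_sG_b(0,t^b)$ by $G_1\cdots G_{b-1}$. Differentiating conjugation by $G_h$ at $s_h=0$ produces $\ad(\partial_sG_h(0,t^h))$. Therefore
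\begin{equation}\label{EqCoeff}
Z_i\text{ is the Taylor coefficient of }\ v_i^{\beta_i}:=s_1\cdots s_{b-1}(t^1)^{\alpha^1}\cdots(t^b)^{\alpha^b}\ \text{ in }Y_i(v_i).
\end{equation}

Use disjoint sets of variables for different $i$, and write $\sigma=(\sigma_i)$, $v=(v_i)$, $\beta=(\beta_i)$. Let $b_*\ge1$ be the degree of the monomial $v^\beta$, and set $\theta=1/(3b_*)$. Let $L$ be a power of two exceeding the length of the word $H_1\cdots H_q$. There is then a polynomial map $\pi$, taken from a finite list, such that $\pi(0)=0$ and
\[
f\circ\Gamma_{\pi(\sigma,v)}=H_1\cdots H_qf.
\]
In \eqref{EqPower}, replace $\tau$ by $\tau+\pi(\sigma,v)$, which does not change the integral. Then average in $(\sigma,v)$ against a bump function of integral $1$ supported in $|(\sigma,v)|<a$. With $z=(\tau,\sigma,v)$ we obtain
\begin{equation}\label{EqPower2}
(SS^*)^Lf(x)=\int\widetilde f(z,x)\,\omega(z,x)\,dz,\qquad\widetilde f(z,x)=f(\Gamma_{\tau+\pi(\sigma,v)}(x)).
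\end{equation}
Here $\omega$ is bounded in $C^1$ and supported in $|z|\le C_0a$, with $C_0$ independent of $a$.

\medskip\noindent\emph{Step 2: a determinant of finite type.}
By Lemma \ref{LemFlow}, the family $\Gamma_{\tau+\pi(\sigma,v)}$ is tame. So \eqref{EqTransport} gives a tame $q\times q$ matrix $c(z,x)$, independent of $f$, with
\begin{equation}\label{EqSystem}
\partial_{\sigma_i}\widetilde f=\sum_kc_{ik}Z_k\widetilde f.
\end{equation}
On the slice $\tau=0$, $\sigma=0$ we have $\widetilde f=f$, and the $i$th row $c_i$ satisfies $\sum_kc_{ik}Z_k=Y_i(v_i)$.

The $Z_k$ may be linearly dependent, so $c$ need not be unique. Indeed, \eqref{EqSystem} remains true if we add to $c_i$ a tame row $r$ with $\sum_kr_kZ_k=0$. We do so twice. First add
\[
c_i(0,0,v^{(i)},x)-c_i(0,0,v,x),
\]
where $v^{(i)}$ is $v$ with every block except $v_i$ set to $0$. On the slice, the new row depends only on $v_i$ and $x$. Let $\bar c_i(x)$ be its Taylor coefficient of $v_i^{\beta_i}$. By \eqref{EqCoeff}, $\sum_k\bar c_{ik}Z_k=Z_i$. So we may next add $v_i^{\beta_i}(I_i-\bar c_i(x))$, where $I_i$ is the $i$th row of the identity matrix.

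On the slice, the $i$th row now depends only on $v_i$ and $x$, and its coefficient of $v_i^{\beta_i}$ is $I_i$. The determinant is multilinear in the rows, and the variables $v_i$ are disjoint. Hence the tame function $J=\det c$ satisfies
\[
\frac1{\beta!}\partial_v^\beta J(0,x)=\det I=1.
\]
It follows that some directional derivative of $J(\cdot,x_0)$ of order $b_*$ has absolute value $\gtrsim1$ at $z=0$. By tameness, this persists on $|z|\le C_0a$ if $a$ is small. This is the last restriction on $a$, and it does not involve the weights or the cutoffs. Lemma \ref{LemSub}, applied on lines in that direction, gives
\begin{equation}\label{EqSub}
\big|\{|z|\le C_0a:|J(z,x_0)|\le2\lambda\}\big|\lesssim\lambda^{1/b_*}.
\end{equation}

\medskip\noindent\emph{Step 3: integration by parts.}
Let $\rho_\ell(x_0,y)<\zeta$. We must show that the values of \eqref{EqPower2} at $x_0$ and $y$ differ by $O(\zeta^\theta\|f\|_\infty)$. Since $S$ and $S^*$ are bounded on $L^\infty$, we may take $\zeta$ small. Put $\lambda=\zeta^{1/3}$. Choose a smooth $\chi_0$ equal to $0$ on $[-1,1]$ and to $1$ outside $[-2,2]$, and set
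\[
\chi(z)=\chi_0(J(z,x_0)/\lambda),\qquad f_1(x)=\int\widetilde f(z,x)\omega(z,x)\chi(z)\,dz.
\]
By \eqref{EqSub}, $f_1$ differs from $(SS^*)^Lf$ by $O(\zeta^\theta\|f\|_\infty)$.

For $x\in B(\zeta)$ we have $J(z,x)=J(z,x_0)+O(\zeta)$, so $|J(z,x)|\ge\lambda/2$ on the support of $\omega\chi$. Let $\widehat c$ be the adjugate of $c$. By \eqref{EqSystem}, $Z_k\widetilde f=J^{-1}\sum_i\widehat c_{ki}\partial_{\sigma_i}\widetilde f$ there. Integrating by parts in $\sigma$ gives
\[
Z_kf_1(x)=\int\widetilde f\,\Big[\chi Z_k\omega-\sum_i\partial_{\sigma_i}\Big(\frac{\widehat c_{ki}\,\omega\chi}J\Big)\Big]dz=O(\lambda^{-2}\|f\|_\infty).
\]
Integrating along a path from $x_0$ to $y$ yields $|f_1(y)-f_1(x_0)|\lesssim\zeta\lambda^{-2}\|f\|_\infty=\zeta^{1/3}\|f\|_\infty$. Since $\theta\le1/3$, Proposition \ref{PropSmooth} follows.\qed

\section{Square functions}\label{SecSquare}
Families of operators indexed by a subset of $\Z^d$ are extended by zero. Call $(Q_k)$ a \emph{Littlewood-Paley family} if
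\[
\|Q_jQ_k^*\|\lesssim2^{-\epsilon|j-k|}\qquad\text{and}\qquad\|(Q_kf)_k\|_{L^p(\ell^2)}\lesssim\|f\|_p\quad(1<p<\infty).
\]
The main result of this section is the following.

\begin{thm}\label{ThmSquare}
Let $\psi\ge0$ be any cutoff. For each $\mu$, the operator $f\mapsto\sup_mP_m^\mu|f|$ is bounded on $L^p$, $1<p\le\infty$. For each nonempty $F$, $(D_k)_{k\in\N^F}$ is a Littlewood-Paley family.
\end{thm}

\subsection{A general bootstrapping lemma}
In this subsection all families are uniformly bounded on $L^1$ and $L^\infty$. A family $(R_j)$ acts on sequences by $(f_j)\mapsto(R_jf_j)$, and this action is bounded on $L^1(\ell^1)$. Suppose that $|R_jf|\le\sN|f|$ for all $j$, where $\sN$ is a monotone map on nonnegative functions which is bounded on $L^s$. Then the action is bounded on $L^s(\ell^\infty)$. By interpolation,
\begin{equation}\label{EqVV}
(R_j)\text{ acts boundedly on }L^{2s/(s+1)}(\ell^2).
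\end{equation}
Call $(R_j)$ \emph{dominated} if $|R_jf|+|R_j^*f|\le\sN|f|$ for a monotone $\sN$ which is bounded on every $L^s$, $1<s<\infty$. A dominated family acts boundedly on $L^p(\ell^2)$ for all $1<p<\infty$. This follows from \eqref{EqVV} for $p<2$ and from duality for $p>2$, and it is trivial for $p=2$.

\begin{lemma}\label{LemBoot}
Let $(Q_k)$ be a Littlewood-Paley family. Suppose that
\[
R_j=\sum_kR_jQ_k,\qquad\|R_jQ_k\|\lesssim2^{-\epsilon|j-k|},
\]
and that $(R_j-P_j)$ is dominated for some positive operators $P_j$. Then $f\mapsto\sup_jP_j|f|$ is bounded on $L^p$ for $1<p\le\infty$. If the $P_j$ are self-adjoint, then also
\begin{equation}\label{EqSq}
\|(R_jf)_j\|_{L^p(\ell^2)}\lesssim\|f\|_p
\end{equation}
for $1<p<\infty$. The bounds depend only on $p$ and the constants in the hypotheses.
\end{lemma}

\begin{proof}
Write $(R_jf)_j=\sum_m\sR_mf$, where $\sR_mf=(R_jQ_{j+m}f)_j$. The matrix entries of $\sR_m\sR_m^*$ satisfy
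\[
\|R_jQ_{j+m}Q_{j'+m}^*R_{j'}^*\|\lesssim\min(2^{-2\epsilon|m|},2^{-\epsilon|j-j'|})\le2^{-\epsilon|m|}2^{-\epsilon|j-j'|/2}.
\]
By Schur's test, $\sR_m:L^2\to L^2(\ell^2)$ has norm $O(2^{-\epsilon|m|/2})$. This proves \eqref{EqSq} for $p=2$. If $(R_j)$ acts boundedly on $L^{p_0}(\ell^2)$, then $\sR_m:L^{p_0}\to L^{p_0}(\ell^2)$ has norm $O(1)$. Interpolating and summing in $m$ then proves \eqref{EqSq} for all $p$ strictly between $p_0$ and $2$.

Let $\sN$ dominate $(R_j-P_j)$. For $f\ge0$ we have $\sup_jP_jf\le(\sum_j|R_jf|^2)^{1/2}+\sN f$. So the maximal operator is bounded on $L^p$ whenever \eqref{EqSq} holds, and in particular on $L^2$. Suppose it is bounded on $L^s$. Since $|R_jf|\le\sup_iP_i|f|+\sN|f|$, \eqref{EqVV} applies. Hence \eqref{EqSq} and the maximal bound hold for $2s/(s+1)<p\le2$. Iteration reaches every $p\in(1,2]$, and the $L^\infty$ bound gives the maximal estimate for $p>2$.

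If the $P_j$ are self-adjoint, we now know that $(R_j)$ is dominated. The first paragraph then applies with every $p_0\in(1,\infty)$.
\end{proof}

\subsection{Proof of Theorem \ref{ThmSquare}}
Fix $\mu$ and write $P_m=P_m^\mu$. Put $h_m=P_m1$ and $\sL_m=h_m-P_m$. By \eqref{EqGap}, Lemma \ref{LemElem}(b) applies to $P_m-\psi^2$. Using it first with $\ell=0$ and $f=1$, and then with $\ell=j[\mu]$, we get
\[
\|h_m-\psi^2\|_\infty\lesssim2^{-\epsilon_0m},\qquad\|\sL_mf\|_\infty\lesssim2^{-\epsilon_0(m-j)}\Hn f{j[\mu]}\quad(0\le j\le m).
\]
By Corollary \ref{CorL2} and self-adjointness, there is $\epsilon_1>0$ with
\begin{equation}\label{EqPL}
\|P_j\sL_m\|\lesssim2^{-2\epsilon_1(m-j)}\qquad(0\le j\le m).
\end{equation}
Fix a large integer $m_*$; no constant will depend on it. Define
\[
t_m=2^{-\epsilon_1m},\qquad\sL=\sum_{m=0}^{m_*}t_m^{-1}\sL_m.
\]

The operator $\sL$ is self-adjoint and bounded on every $L^p$. It annihilates $1$, and $\lambda-\sL$ is positive for large $\lambda$. Therefore $e^{-t\sL}=e^{-t\lambda}e^{t(\lambda-\sL)}$ is positive and fixes $1$. It is thus a contraction on $L^\infty$, by symmetry on $L^1$, and so on every $L^p$. Hence Theorem \ref{ThmStein} applies.

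For the same reasons $e^{-t\sL_m}$ is a contraction on $L^2$, so $\langle\sL_mf,f\rangle\ge0$. Consequently $\|\sL_mf\|_2^2\le\|\sL_m\|\langle\sL_mf,f\rangle$. This and \eqref{EqPL} give, for $0\le j\le m_*$,
\begin{equation}\label{EqTwo}
\|\sL_jf\|_2\lesssim\|(t_j\sL)^{1/2}f\|_2,\qquad\|P_j\sL\|\lesssim t_j^{-1}.
\end{equation}

Put $\sH_k=e^{-t_k\sL}$, $Q_0=\sH_0$, and
\begin{equation}\label{EqQ}
Q_k=\sH_k-\sH_{k-1}=\sL\int_{t_k}^{t_{k-1}}e^{-t\sL}\,dt\qquad(k\ge1).
\end{equation}
Then $\sum_kQ_k=I$. The spectral theorem gives $\|\sL^bQ_k\|\lesssim t_k^{-b}$ for $b=\frac12,1$. With \eqref{EqQ}, this shows $\|Q_jQ_k\|\lesssim t_k/t_j$ for $k>j$. By the Cauchy-Schwarz inequality,
\[
\sum_{k\ge1}|Q_kf|^2\lesssim\int_0^\infty|t\partial_te^{-t\sL}f|^2\,\frac{dt}t.
\]
So $(Q_k)$ is a Littlewood-Paley family, by Theorem \ref{ThmStein}.

For $0\le j\le m_*$, compare $P_j$ with the semigroup by setting
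\[
R_j=P_j-h_j\sH_j=h_j(I-\sH_j)-\sL_j.
\]
By \eqref{EqTwo} and the spectral theorem, the first expression gives $\|R_j\sL\|\lesssim t_j^{-1}$, and the second gives $\|R_jf\|_2\lesssim\|(t_j\sL)^{1/2}f\|_2$. Hence
\[
\|R_jQ_k\|\lesssim t_k/t_j\quad(k>j),\qquad\|R_jQ_k\|\lesssim(t_j/t_k)^{1/2}\quad(k\le j).
\]
The family $R_j-P_j=-h_j\sH_j$ is dominated, by Theorem \ref{ThmStein}. Lemma \ref{LemBoot} now bounds $\sup_{j\le m_*}P_j|f|$ and proves \eqref{EqSq} for all $1<p<\infty$. Moreover, for $j<m_*$,
\[
P_{j+1}-P_j=R_{j+1}-R_j+h_{j+1}Q_{j+1}+(h_{j+1}-h_j)\sH_j,
\]
and $\sum_j\|h_{j+1}-h_j\|_\infty\lesssim1$. Letting $m_*\to\infty$, we obtain the maximal estimate of the theorem, and also
\[
\|(\Delta^\mu_mf)_m\|_{L^p(\ell^2)}\lesssim\|f\|_p\qquad(1<p<\infty).
\]

By Khintchine's inequality, the last estimate extends to $\ell^2$-valued $f$. Applying it once for each $\mu\in F$ bounds the square function of $(D_k)$. Finally, $\|D_jD_k^*\|\lesssim2^{-\epsilon|j-k|}$ by Lemma \ref{LemExamples} and Theorem \ref{ThmAO}.\qed

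\section{The maximal result (Theorem \ref{ThmM})}
We first treat the dyadic maximal operators.

\begin{prop}\label{PropMax}
For every cutoff $\psi\ge0$ and every $F\subseteq\{1,\dots,\nu\}$, the operator $f\mapsto\sup_{k\in\N^F}M_{k_F}|f|$ is bounded on $L^p$, $1<p\le\infty$.
\end{prop}

\begin{proof}
We use induction on $|F|$. The case $F=\emptyset$ is trivial, and the case $|F|=1$ is in Theorem \ref{ThmSquare}. Let $|F|\ge2$. The term $E=F$ of $B_k$ is the positive operator $\psi^{2|F|}M_{k_F}$. Every other term is, up to sign, a product of operators $M_{k_E}$ with $|E|<|F|$. These are positive and self-adjoint, so the inductive hypothesis shows that $(B_k-\psi^{2|F|}M_{k_F})$ is dominated.

Form $(D_k)$ from a larger cutoff, equal to $1$ on the support of $\psi$. Then $B_j=\sum_kB_jD_k$ by \eqref{EqSumD}, and $\|B_jD_k\|\lesssim2^{-\epsilon|j-k|}$ by Theorem \ref{ThmAO}. Theorem \ref{ThmSquare} and Lemma \ref{LemBoot} therefore bound $\psi^{2|F|}\sup_kM_{k_F}|f|$ in $L^p$. This holds for every cutoff $\psi\ge0$. Applying it to one which equals $1$ on the support of the given cutoff removes the factor $\psi^{2|F|}$.
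\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmM}]
Take $\psi\ge0$ equal to $1$ on the supports of $\psi_1$ and $\psi_2$. Given $\delta\in\sA$, let $j_\mu=\lfloor-\log_2\delta_\mu\rfloor\in\N_\infty$. Then $j\in\Lambda$, and $\delta t=2^{-j}(\delta't)$ for some $\delta'\in[\frac12,1]^\nu$. The substitution $t\mapsto\delta't$ bounds the term of $\sM f$ with parameter $\delta$ by $CM_j|f|$. Moreover $j=k_F$, where $F=\{\mu:j_\mu<\infty\}$ and $k=(j_\mu)_{\mu\in F}$. Now apply Proposition \ref{PropMax} to each $F$.
\end{proof}

\section{Proof of Theorem \ref{ThmT}}
By \eqref{EqSplitT} and Fatou's lemma, it is enough to fix $F$ and to bound $\sum_{k\in\mathcal I}T_k^F$ on $L^p$, uniformly over finite sets $\mathcal I\subset\N^F$. Form $M_j$ and $D_k$ from a cutoff $\psi\ge0$ equal to $1$ on the supports of $\psi_1$ and $\psi_2$. Then
\[
|T_k^Ff|+|(T_k^F)^*f|\lesssim M_{k_F}|f|.
\]
By Proposition \ref{PropMax}, the family $(T_k^F)$ is dominated. So it acts boundedly on $L^p(\ell^2)$ for $1<p<\infty$.

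By \eqref{EqSumD},
\[
\sum_{k\in\mathcal I}T_k^F=\sum_{m,m'\in\Z^F}V^{m,m'},\qquad V^{m,m'}=\sum_{k\in\mathcal I}V_k,\qquad V_k=D_{k+m}^*T_k^FD_{k+m'}.
\]
Theorem \ref{ThmAO} gives
\[
\|V_k\|\lesssim2^{-\epsilon\max(|m|,|m'|)},\qquad\|V_kV_{k'}^*\|+\|V_k^*V_{k'}\|\lesssim2^{-\epsilon|k-k'|}.
\]
The first estimate shows that the series converges absolutely on $L^2$. Taking geometric means and applying the Cotlar-Stein lemma, we find
\begin{equation}\label{EqFinal2}
\|V^{m,m'}\|\lesssim2^{-\epsilon\max(|m|,|m'|)/2}.
\end{equation}
On the other hand, let $1<p<\infty$ and $1/p+1/p'=1$. Theorem \ref{ThmSquare} gives
\begin{equation}\label{EqFinalp}
|\langle V^{m,m'}f,g\rangle|\le\|(T_k^FD_{k+m'}f)_k\|_{L^p(\ell^2)}\,\|(D_{k+m}g)_k\|_{L^{p'}(\ell^2)}\lesssim\|f\|_p\|g\|_{p'}.
\end{equation}
Interpolating between \eqref{EqFinal2} and \eqref{EqFinalp} shows that, for each $1<p<\infty$, the $L^p$ norm of $V^{m,m'}$ decays exponentially in $\max(|m|,|m'|)$. Summing over $m$ and $m'$ completes the proof.\qed

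\end{document}
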